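\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cp}{\mathbb{CP}^3}
\newcommand{\rp}{\mathbb{RP}^3}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sbar}{\bar{s}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Special Lagrangians with torus symmetry\\ in nearly K\"ahler $\mathbb{CP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

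\begin{document}
\maketitle
\begin{abstract}
A special Lagrangian in the nearly K\"ahler $\cp$ with a three-dimensional group of symmetries is known to be one of five homogeneous examples. We treat symmetry groups of dimension two. A compact embedded special Lagrangian with such a symmetry group is diffeomorphic to $S^3$, $\rp$, $S^1\times S^2$ or $\T^3$, and we show that all four types occur. Each of the last three occurs infinitely often, with unbounded volume.
\end{abstract}

A Lagrangian submanifold of a strictly nearly K\"ahler six-manifold is special Lagrangian and minimal, and the cone over it is coassociative. Compact examples are hard to find, and many of the known ones were obtained by imposing a symmetry.

For the ambient space $\cp$, Aslan \cite{Asl} proved that a special Lagrangian preserved by a three-dimensional group of automorphisms is homogeneous, and that there are five of them. Liefsoens and Van der Veken \cite{LV} classified the extrinsically homogeneous Lagrangians independently, gave explicit immersions, and ruled out constant sectional curvature. Inhomogeneous immersed examples arise as circle bundles over superminimal surfaces in $S^4$, see \cite{Kon,Sto}. These are Lagrangian for the K\"ahler structure too.

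This article lowers the dimension of the group from three to two. The main result, Theorem~\ref{thm: main}, says that a compact embedded special Lagrangian whose symmetry group has dimension at least two is either one of the five homogeneous examples or has one of the four diffeomorphism types $S^3$, $\rp$, $S^1\times S^2$, $\T^3$. Every one of these types is realised by an embedded inhomogeneous example, and the last three by infinitely many non-isometric ones. So both homogeneity and finiteness fail in dimension two, and the hypothesis of Aslan's theorem is sharp. To our knowledge, no compact example with a two-dimensional symmetry group was known before.

In Section~\ref{sec: structure} we reduce the problem to a polynomial vector field on $S^3$. Reductions of this kind go back to Hsiang and Lawson \cite{HL}, and we claim no novelty for this step. Symmetric coassociative submanifolds and cones were described by ordinary differential equations by Lotay \cite{Lot} for $\R^7$, and by Kawai \cite{Kaw} for $\Lambda^2_-S^4$, which is asymptotic to the cone over $\cp$. The reduction takes place in the zero set of the multi-moment map studied by Russo and Swann \cite{RS}.

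The difficulty is to find trajectories that close up, and we do so without solving the equations. Two copies of the standard $\rp$, which meet along two circles, form a cycle of the reduced flow. In Section~\ref{sec: return} we show that the return map near this cycle is approximated, with explicit errors, by a second order recurrence with a logarithmic nonlinearity. The errors are small enough to give an a priori bound for non-negative orbits of any length.

In Section~\ref{sec: classification} this bound is combined with shooting and reflection, in the tradition of \cite{Hsi}, to produce the three infinite families. The sphere comes from a separate shooting argument between two homogeneous examples. We do not prove that there are infinitely many spheres, see Remark~\ref{rmk: open}.

\section{Background}
Let $\omega$ be the nearly K\"ahler two-form on $\cp$. In this article a \emph{special Lagrangian} is a compact, connected, embedded three-dimensional submanifold $L$ with $\omega|_L=0$. Its \emph{symmetry group} $G_L$ is the identity component of its stabiliser in $\Sp(2)$, the group which covers the identity component of the automorphisms of $\cp$. We call $L$ homogeneous if $G_L$ is transitive on it.

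\begin{prop}[{\cite[Section 4]{Asl}}]
\label{prop: aslan}
A special Lagrangian which is invariant under a three-dimensional subgroup of $\Sp(2)$ is homogeneous. Up to automorphisms it is the standard $\rp$, a Berger sphere, a product $S^1\times S^2$, the Chiang Lagrangian, or a second orbit of the irreducible $\SU(2)$.
\end{prop}

We also need a standard fact from dynamics.

\begin{prop}[\cite{HPS,Sho}]
\label{prop: saddle}
Let a smooth vector field on a three-manifold vanish along a curve, with one positive and one negative transverse eigenvalue. The trajectories converging in forward time to a given point of the curve form, together with that point, a smooth arc tangent to the negative eigenline. This arc depends continuously on the point, and the same holds in backward time. Locally the flow is topologically equivalent to the product of a planar linear saddle with the trivial flow on an interval.
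\end{prop}

\subsection{The nearly K\"ahler Structure and the Torus Action}
Regard $\Sp(2)$ as the subgroup of $\U(4)$ preserving $\sigma=Z_0\dd Z_1-Z_1\dd Z_0+Z_2\dd Z_3-Z_3\dd Z_2$. The pull-back of $\omega$ to the unit sphere $S^7\subset\C^4$ is
\begin{equation}
\label{eq: omega}
\omega=i\sum_k \dd Z_k\wedge \dd\overline{Z}_k-\tfrac{3i}{2}\,\sigma\wedge\overline{\sigma}.
\end{equation}
Indeed, both sides are invariant, and they agree at $[1,0,0,0]$, where $\sqrt2\,\dd Z_2,\sqrt2\,\dd Z_3,\dd\overline{Z}_1$ is a unitary co-frame \cite[Section 1.1]{Asl}.

Let $T=\{\mathrm{diag}(e^{i\vartheta_1},e^{-i\vartheta_1},e^{i\vartheta_2},e^{-i\vartheta_2})\}$ be the maximal torus, with Killing fields $U=\partial_{\vartheta_1}$ and $V=\partial_{\vartheta_2}$. The quotient $T/\{\pm1\}$ acts freely off the six coordinate lines, and it fixes the four coordinate points. Its lattice has the basis $\epsilon_\pm=(\pi,\pm\pi)$. The remaining points of the lines have circle stabilisers, generated as follows.
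\begin{equation}
\label{eq: stabilisers}
\begin{array}{ll}
\epsilon_+\colon\ Z_1=Z_3=0\text{ or }Z_0=Z_2=0,\qquad & \epsilon_++\epsilon_-\colon\ Z_0=Z_1=0,\\
\epsilon_-\colon\ Z_1=Z_2=0\text{ or }Z_0=Z_3=0, & \epsilon_+-\epsilon_-\colon\ Z_2=Z_3=0.
\end{array}
\end{equation}
Each of these circles acts with weights $\pm1$ on the two vanishing affine coordinates.

\section{Structure Equations for Torus Invariant Special Lagrangians}
\label{sec: structure}
By \eqref{eq: omega} we have $\omega(U,V)=12\,\mathrm{Im}(Z_0Z_1\overline{Z}_2\overline{Z}_3)$. Every $T$-invariant special Lagrangian lies in the zero set $\mathcal Z$ of this function. Each orbit in $\mathcal Z$ contains a real point $Z\in S^3\subset\R^4$, which is unique up to the group $\Gamma$ of even sign changes. So the orbit space is $\mathcal O=\mathcal Z/T=S^3/\Gamma$. For real $Z$ put
\[
u=Z_0^2-Z_1^2,\quad v=Z_2^2-Z_3^2,\quad P=2Z_0Z_1,\quad Q=2Z_2Z_3,\quad D=vP-uQ,
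\]
and $A=\sqrt{u^2+P^2}$, $B=\sqrt{v^2+Q^2}$. A point of $\mathcal O$ is a quadruple $(u,v,P,Q)$ with $A+B=1$, where $(P,Q)$ is taken up to sign.

The coordinate lines, with the fixed points removed, map to six \emph{edges} of $\mathcal O$. Two of them are the \emph{axes} $A=0$ and $B=0$. The other four are the \emph{sides} of the square $|u|+|v|=1$, on which $P=Q=0$. The sides with $uv>0$ have stabiliser $\epsilon_+$ and those with $uv<0$ have stabiliser $\epsilon_-$.

Consider the $\Gamma$-invariant vector field $X$ on $S^3$ given by
\[
2\dot Z_0=(Q-3D)Z_1,\quad 2\dot Z_1=(Q+3D)Z_0,\quad 2\dot Z_2=-(P+3D)Z_3,\quad 2\dot Z_3=(3D-P)Z_2 .
\]
It satisfies $\sigma(X)=D$ and
\begin{equation}
\label{eq: flow}
\dot u=-3PD,\quad \dot v=-3QD,\quad \dot P=3uD+AQ,\quad \dot Q=3vD-BP,\quad \dot A=PQ .
\end{equation}
It vanishes exactly over the edges and the fixed points. Along the axes its transverse eigenvalues are $\pm Q/2$ and $\pm P/2$. Along the side $(u,v)=(A,B)$ the linearisation in $(P,Q)$ is
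\begin{equation}
\label{eq: linearisation}
\begin{pmatrix}3AB& A(1-3A)\\ B(3B-1)&-3AB\end{pmatrix},
\end{equation}
with eigenvalues $\pm\sqrt{2AB}$. The other sides are related to this one by the rotation
\[\varrho(u,v,P,Q)=(-v,u,-Q,P),\]
which preserves \eqref{eq: flow}. The following three maps reverse time:
\[
\iota_1=(u,-v,P,-Q),\qquad \iota_2=(v,u,Q,P),\qquad \iota_3=(-v,-u,Q,P).
\]
By Proposition~\ref{prop: saddle}, each point of an edge has exactly one incoming and one outgoing trajectory in $\mathcal O$. A \emph{chord} is a non-constant trajectory which converges to a point of an edge in both time directions.

\begin{prop}
\label{prop: correspondence}
The $T$-invariant special Lagrangians are the preimages of the periodic trajectories of \eqref{eq: flow} and of the closures of the chords with distinct end points. A periodic trajectory gives $\T^3$. A chord gives $S^1\times S^2$ if its end points have the same stabiliser, $\rp$ if it joins the two axes, and $S^3$ otherwise.
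\end{prop}
\begin{proof}
At a real point on a free orbit, $\mathcal Z$ is a smooth hypersurface with tangent space $T\rp\oplus\langle U,V\rangle$. The sum is direct because complex conjugation acts as $-1$ on $U$ and $V$. Since $T\rp$ is Lagrangian, the restrictions
\[
\omega(U,\cdot)=-\dd u-3P\sigma,\qquad \omega(V,\cdot)=-\dd v-3Q\sigma
\]
to it are linearly independent. By \eqref{eq: flow} their common kernel is spanned by $X$. Hence an invariant three-fold in the free part of $\mathcal Z$ is Lagrangian if and only if it projects to a trajectory.

Let $L$ be an invariant special Lagrangian. It contains no fixed point, since the isotropy representation there has no invariant subspace of odd dimension. It contains free orbits, since the coordinate lines are two-dimensional. So $L/T$ is either a circle of free orbits or an interval whose ends are two different orbits with circle stabilisers. This gives a periodic trajectory or a chord.

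Conversely, we have to check smoothness at an end of a chord. The smooth arc of Proposition~\ref{prop: saddle} is reversed by the element of $\Gamma$ that changes the signs of the two vanishing coordinates. So it can be written as $\tau\mapsto(\tau h(\tau^2),k(\tau^2))$, where $h$ takes values in the plane of these coordinates, $h(0)\neq0$, and $k$ is the coordinate along the edge. The stabiliser has weights $\pm1$, so it sweeps the arc into a smooth disc, and $T$ sweeps the disc into a solid torus.

Over a periodic trajectory, $L$ is a principal torus bundle over a circle. Over a chord it is a union of two solid tori whose meridians are the two stabilisers. Two generators in \eqref{eq: stabilisers} have determinant $0$ if they are equal, $\pm2$ if they belong to the two axes, and $\pm1$ otherwise.
\end{proof}

Three of the homogeneous examples are $T$-invariant, and they will serve as reference solutions.

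\begin{example}
\label{ex: explicit}
Let $A_*=\frac12(1-\frac1{\sqrt3})$.
\begin{enumerate}
\item The set $u=v=0$ consists of two chords joining the axes. Each gives a standard $\rp$.
\item The sets $\{P=0,\ A=\frac13\}$ and $\{Q=0,\ B=\frac13\}$ consist of four chords, giving Berger spheres. One of them runs from $(u,v)=(\frac23,\frac13)$ to $(-\frac23,\frac13)$.
\item The set $\{P=Q,\ v-u=\frac1{\sqrt3}\}$ is a chord from $(A_*,1-A_*)$ to $(A_*-1,-A_*)$. It gives $S^1\times S^2$.
\end{enumerate}
\end{example}

From \eqref{eq: flow} we get
\begin{equation}
\label{eq: transversal}
\tfrac{\dd}{\dd t}(PQ)=A(1-3A)Q^2+B(3B-1)P^2 .
\end{equation}
So every non-constant trajectory other than the four Berger chords crosses $\{PQ=0\}$ transversally. A \emph{pass} is a maximal piece of a trajectory on which $PQ>0$, together with its end points. On a pass we choose the sign so that $P,Q\geq0$.

\begin{lma}
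\label{lma: inhomogeneous}
If $L$ is $T$-invariant and $G_L\neq T$, then one of $A$, $|P+Q|$, $|P-Q|$ is constant on $L/T$.
\end{lma}
\begin{proof}
The group $G_L$ contains $H=T\cdot\SU(2)$ for one of the four root subgroups $\SU(2)$. Consider the $H$-orbit through a free $T$-orbit in $L$. If it were two-dimensional it would be a torus, on which $\SU(2)$ must act trivially. This is impossible, as $\SU(2)$ contains a circle of $T$. So the orbit is open and equals $L$. Finally, $H$ preserves one of the functions $|Z_0|^2+|Z_1|^2$ and $|Z_0Z_1\pm Z_2Z_3|$.
\end{proof}

\section{A Return Map near $\rp$}
\label{sec: return}
Write $r=|u|+|v|$ and call a pass \emph{small} if $r<\frac1{10}$ along it. On the set $P,Q\geq0$ we use the variables
\[
K=1+P+Q,\quad s=\frac{A+P}{K},\quad \sbar=1-s,\quad a=\frac{u}{Ks},\quad b=\frac{v}{K\sbar},\quad \Delta=sv-\sbar u=Ks\sbar(b-a).
\]
Then $|a|,|b|\leq1$ and
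\begin{gather*}
2P=Ks(1-a^2),\qquad 2Q=K\sbar(1-b^2),\qquad 2D=K\Delta(1+ab),\\
\varepsilon:=2-K=ua+vb=(u+v)^2/K+\Delta(b-a).
\end{gather*}
Differentiating $\log(A+P)-\log(B+Q)$ gives $\dot s=s\sbar\nu$, where $\nu=1-\varepsilon-3D(b-a)\geq1-7r$. So $s$ is a parameter as long as $r\leq\frac1{10}$. With a prime denoting $\dd/\dd s$, we have
\begin{equation}
\label{eq: s-system}
u'=-\frac{3\Delta}{\sbar}\,\mu(1-a^2),\qquad v'=-\frac{3\Delta}{s}\,\mu(1-b^2),\qquad \mu=\frac{K^2(1+ab)}{4\nu}.
\end{equation}
Both right-hand sides are uniformly bounded, because $|\Delta|\leq4s\sbar$.

By \eqref{eq: transversal}, a small pass starts at a point with $P=0$ and ends at a point with $Q=0$. Write $(u,v)=(x,y)$ at its start and $(u,v)=(\tilde y,-\tilde x)$ at its end. The pass is determined by $z=(x,y)$, and we define
\[F(z)=(\tilde x,\tilde y).\]
It starts on the axis $A=0$ exactly if $x=0$, and it ends on the axis $B=0$ exactly if $\tilde x=0$. The rotation $\varrho$ maps its end point to the starting point labelled by $F(z)$. So if $z_j=(x_j,y_j)$ is an orbit of $F$, then the images under $\varrho^{-j}$ of the passes from $z_j$ fit together to a single trajectory for as long as $x_j\neq0$. We write $\bar z=(x,-y)$.

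\begin{lma}
\label{lma: continuity}
A small pass depends continuously on $z$, and also on its point with $s=\frac12$. In either description the small passes form an open set, which contains the pass $u=v=0$. Those with $r\leq0.09$ form a compact family. Moreover, $F(-z)=-F(z)$ and $F(\overline{F(z)})=\bar z$.
\end{lma}
\begin{proof}
Take a sequence of passes, each followed for as long as $r\leq\frac1{10}$. The functions $u(s),v(s)$ are uniformly Lipschitz, so a subsequence converges uniformly, end points included. For $0<s<1$ the field $X$ has no zero in this region, so the limit is a piece of a trajectory. By transversality it has $PQ>0$ in its interior. It is determined by its point with $s=\frac12$, and also by its starting point, where we use Proposition~\ref{prop: saddle} if $x=0$. This implies the topological statements. The two identities come from $\varrho^2$ and $\iota_3$.
\end{proof}

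\subsection{The Linear Model}
Linearising \eqref{eq: s-system} at $u=v=0$ gives $s\sbar\Delta''+3\Delta=0$. With $\lambda=\frac12(1+\sqrt{13})$, the solution that vanishes at $s=1$ is
\[
Y(s)=\sbar\,{}_2F_1(\lambda,1-\lambda;2;\sbar)=\sum_{k\geq1}c_k\sbar^k=\sbar-\tfrac32\sbar^2+\tfrac14\sbar^3+\dots,\qquad c_{k+1}=\frac{k(k-1)-3}{k(k+1)}\,c_k .
\]
The logarithmic connection formula \cite[15.8.10]{DLMF} gives the termwise differentiable expansion $Y/\sbar=-c+3cs(\log s+\kappa-1)+O(s^2\log s)$ at $s=0$, where
\[
c=\frac{\sin\pi\lambda}{3\pi}=0.08638\ldots,\qquad \kappa=\psi(1+\lambda)+\psi(2-\lambda)-2\psi(1)=4.265\ldots
\]
and $\psi$ is the digamma function. Put $\ell_1=Y+\sbar Y'$ and $\ell_2=Y-sY'$, and write $\hat f(s)=f(\sbar)$ for any function $f$. Then
\[
\ell_1'=-\frac{3Y}s,\qquad \ell_2'=\frac{3Y}{\sbar},\qquad s\ell_1+\sbar\ell_2=Y,\qquad \Big(\frac Y{\sbar}\Big)'=\frac{\ell_1}{\sbar^2},\qquad \ell_1\hat\ell_1-\ell_2\hat\ell_2=c .
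\]
Finally, let $p_1=(3Y^2-\ell_1\ell_2)/c$ and $p_2=\frac12+(3Y\hat Y-\ell_1\hat\ell_1)/c$.

\begin{lma}
\label{lma: linear}
The following hold on $(0,1)$.
\begin{enumerate}
\item[(a)] We have $\ell_1\geq3c(\log s+4.22)$ for $s\leq0.002$ and $\ell_1\geq3c(\log s+4)$ for $s\leq e^{-4}$. The function $\ell_1$ changes sign once, at some $s\leq e^{-4}$, and tends to $-\infty$ as $s\to0$.
\item[(b)] We have $-0.092\,\sbar\leq Y\leq s\sbar$ and $|Y|\leq0.19$. The function $Y$ changes sign once, at some $s<\frac14$.
\item[(c)] We have $1-3\sbar\leq\ell_2\leq1$ and $\ell_1\leq\frac32\sbar^2$, and $\ell_2<0$ for $s\leq e^{-4}$. Where $\ell_1\geq0$ we have $\ell_1+|\ell_2|\leq1.1$. Where $\ell_1<0$ we have $|\ell_2|\leq0.092$.
\item[(d)] We have $|p_1|\leq\max(0.82,-1.07\,\ell_1)$ and $|p_2|\leq\frac12$.
\end{enumerate}
\end{lma}
\begin{proof}
For $k\geq3$ the $c_k$ are positive, and $d_k=k(k-1)c_k=-3\sum_{j<k}c_j$ decreases to $3c$. We have $\ell_1=\frac32\sbar^2-\sum_{k\geq3}d_k\sbar^k/k$, so $\ell_1/\sbar^2$ increases with $s$, and
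\[
\ell_1-3c\log s=\tfrac32\sbar^2+3c\big(\sbar+\tfrac12\sbar^2\big)-\sum_{k\geq3}\frac{d_k-3c}{k}\,\sbar^k .
\]
The value at $s=0$ is $3c\kappa$. Comparing with it term by term gives $\ell_1\geq3c(\log s+\kappa)-3.6s$, which implies (a).

Integrating the negative part of $(Y/\sbar)'$ with (a) gives $Y/\sbar\geq-c-3ce^{-4}/(1-e^{-4})^2\geq-0.092$. Since $Y/\sbar$ first decreases and then increases, it has one zero. The rest of (b) follows from
\[1-\tfrac32\sbar+\tfrac14\sbar^2\leq Y/\sbar\leq1-\tfrac32\sbar+(\tfrac12-c)\sbar^2 .\]

For (c), use $\ell_2=1-3\sum_k c_k\sbar^k/k$ and $\ell_2(0)=-c$ to obtain
\[
(1-\tfrac32\sbar)^2-0.34\,\sbar^3\leq\ell_2\leq(1-\tfrac32\sbar)^2-\tfrac14\sbar^3,\qquad \ell_1\leq\tfrac32\sbar^2-\tfrac12\sbar^3 .
\]
These give the first three claims, as well as $\ell_1+\ell_2\leq1$ and $\ell_1-\ell_2\leq1.09$. Where $\ell_1<0$ we have $\sbar\ell_2\geq Y$, and (b) applies.

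For (d), we compute
\[
cp_1'=3Y^2\Big(\frac1s-\frac1{\sbar}\Big),\qquad cp_2'=3Y\hat Y\Big(\frac1s-\frac1{\sbar}\Big).
\]
At $s=\frac12$ the series give $Y\approx0.1614$, $\ell_1\approx0.2952$ and $\ell_2\approx0.0276$, so $p_1\approx0.810$ and $p_2\approx0.396$ there. The function $p_1$ has its maximum at $\frac12$, vanishes at $1$ and is non-negative at the zero of $\ell_1$. To the left of that zero, $p_1\geq-\ell_1\ell_2/c\geq1.07\,\ell_1$. The function $p_2$ is symmetric about $\frac12$ and equals $\frac12$ at $0$. On $(0,\frac12)$ it first decreases, by at most $\frac3c\cdot0.092\cdot\frac14<1$, and then increases.
\end{proof}

\subsection{The Nonlinear Estimate}
The functions
\[\alpha=u\hat\ell_2+v\hat\ell_1,\qquad \beta=-u\ell_1-v\ell_2\]
are first integrals of the linear model. They extend continuously to $s=0$ and $s=1$, because $|u|\leq2s$ and $|v|\leq2\sbar$. The reflection $\iota_3$ exchanges $\alpha$ with $\beta$ and $s$ with $\sbar$. We have
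\begin{equation}
\label{eq: inverse}
cu=-\alpha\ell_2-\beta\hat\ell_1,\qquad cv=\alpha\ell_1+\beta\hat\ell_2,\qquad c\Delta=\alpha Y+\beta\hat Y .
\end{equation}
The \emph{amplitude} $\rho$ of a small pass is the maximum of $|\alpha|$ and $|\beta|$ along it. It depends continuously on the pass. We call a small pass \emph{admissible} if $\rho<\rho_*:=\frac1{300}$.

\begin{prop}
\label{prop: estimate}
Along an admissible pass we have $r\leq0.085$ and
\[|\alpha-x|\leq\tfrac1{12}\rho,\qquad |\beta-\tilde x|\leq\tfrac1{12}\rho .\]
In particular $\rho\leq\frac{12}{11}\max(|x|,|\tilde x|)$.
\end{prop}
\begin{proof}
We may assume that $\rho>0$. Put $C=\frac12(u\ell_1-v\ell_2)+3\Delta Y$. By \eqref{eq: inverse} this equals $\alpha p_1+\beta p_2$. From \eqref{eq: s-system} we get
\[
\beta'=\frac{3\Delta}{4\nu s\sbar}\Big\{K(1+ab)(KY-au\ell_1-bv\ell_2)-4\nu Y\Big\}.
\]
Insert $4\nu=K^2-\varepsilon^2-6K\Delta(1+ab)(b-a)$, $KabY=bu\ell_1+av\ell_2$ and $au\ell_1+bv\ell_2=-\frac12(a+b)\beta-(b-a)(C-3\Delta Y)$. The result is
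\begin{equation}
\label{eq: beta prime}
\beta'=\frac{3K(b-a)}{4\nu}\Big\{K(b-a)\big[(2+ab)C+3ab\Delta Y\big]+\tfrac12Kab(a+b)\beta+\varepsilon^2Y\Big\}.
\end{equation}

\emph{Pointwise bounds.} Where $\ell_1<0$ we have $|\alpha|\leq\min(\rho,2.1s)$ by Lemma~\ref{lma: linear}(c). So (a) gives
\[|\alpha\ell_1|\leq3c\rho\big(\log(2.1/\rho)-4\big)\leq0.64\sqrt{\rho\rho_*}\]
there, and the same bound holds for $|\beta\hat\ell_1|$ where $\hat\ell_1<0$. Now \eqref{eq: inverse} and Lemma~\ref{lma: linear} imply
\[
r\leq\tfrac{2.2}c\sqrt{\rho\rho_*}\leq0.085\sqrt{\rho/\rho_*},\qquad |\Delta|\leq4.4\rho,\qquad |C|\leq1.32\rho_* .
\]
Since $K\min(|a|,|b|)\leq r$ and $K\geq2-r$, the smaller of $|a|,|b|$ is at most $0.045$. Writing $\delta=K|b-a|=|\Delta|/(s\sbar)$, we obtain in turn
\[
|ab|\leq0.045,\quad |a+b|\leq|b-a|+0.09,\quad \delta\leq2.1,\quad \varepsilon\leq0.02\rho/\rho_*,\quad \nu\geq0.93 .
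\]
The braces in \eqref{eq: beta prime} are therefore bounded by $2.84\rho_*\delta+0.027\rho$. Using $\iota_3$ for $\alpha$, we arrive at
\begin{equation}
\label{eq: derivative bound}
|\alpha'|,\ |\beta'|\leq0.0077\,\delta^2+0.022\,\rho\,\delta .
\end{equation}

\emph{The starting point.} The pass starts at $s=|x|/K$, with $1.98\leq K\leq2$. By Lemma~\ref{lma: linear}(c), the initial value $\alpha_0$ of $\alpha$ satisfies $|\alpha_0-x|\leq1.6x^2$. As $|x|\leq0.085$, this first gives $|x|\leq1.2\rho$, and then
\begin{equation}
\label{eq: start}
|x|\leq1.01\rho,\qquad |\alpha_0-x|\leq0.006\min(|x|,\rho).
\end{equation}
In particular $s\geq0.497|\alpha_0|$ along the pass.

\emph{Integration.} Let $\mathcal E$ be the larger of the total variations of $\alpha$ and $\beta$, which is finite by \eqref{eq: derivative bound}. For $s\leq\frac12$, \eqref{eq: inverse} and Lemma~\ref{lma: linear}(b) give
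\[
\delta\leq m+23.2\rho,\qquad\text{where } m=\min(2.1,w/s),\quad w=1.07\max|\alpha| .
\]
We have $w\leq1.07(|\alpha_0|+\mathcal E)$ and $w\leq1.07\rho_*$. So, integrating over the part of the pass with $s\leq\frac12$,
\[
\int m^2\leq4.2w-4.41\cdot0.497|\alpha_0|\leq2.31\rho+4.5\mathcal E,\qquad \int m\leq w\Big(1+\log\frac{1.05}w\Big)\leq0.024 .
\]
Hence $\int\delta^2\leq4.33\rho+4.5\mathcal E$ and $\int\delta\leq0.063$ on this part. By symmetry the same holds for $s\geq\frac12$. Now \eqref{eq: derivative bound} gives
\[\mathcal E\leq0.0077\,(8.66\rho+9\mathcal E)+0.022\cdot0.126\,\rho ,\]
so $\mathcal E\leq0.075\rho$. Together with \eqref{eq: start} this yields $|\alpha-x|\leq0.081\rho\leq\rho/12$. The bound for $\beta$ follows by applying $\iota_3$.
\end{proof}

Consider consecutive admissible passes from $z_{j-1}$ to $z_j$ and from $z_j$ to $z_{j+1}$, with amplitudes $\rho_{j-1}$ and $\rho_j$. The pass from $\bar z_j$ is the mirror image of the first one, and it ends at $\bar z_{j-1}$. The passes from $z_j$ and $\bar z_j$ start at the same value $s_j\in[|x_j|/2,|x_j|/1.98]$ of $s$, with $\beta=-x_j\ell_1(s_j)\mp y_j\ell_2(s_j)$. Adding and subtracting gives
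\begin{align}
\label{eq: sum}
|x_{j+1}+x_{j-1}+2x_j\ell_1(s_j)|&\leq\tfrac1{12}(\rho_{j-1}+\rho_j),\\
\label{eq: difference}
|x_{j+1}-x_{j-1}+2y_j\ell_2(s_j)|&\leq\tfrac1{12}(\rho_{j-1}+\rho_j).
\end{align}
Thus $F$ is modelled on the recurrence $x_{j+1}+x_{j-1}=6c\,x_j(\log(2/|x_j|)-\kappa)$. We need three consequences.

\begin{crl}
\label{crl: dynamics}
Let $z_0,\dots,z_n$ be an orbit of $F$ whose passes are admissible.
\begin{enumerate}
\item[(i)] If $x_j=0$, then $x_{j+1}$ and $-x_{j-1}$, where defined, have the same sign as $y_j$. They vanish only if $y_j=0$.
\item[(ii)] There is a constant $\epsilon>0$ such that, for $0<j<n$, the conditions $0<x_j<\epsilon$ and $|x_{j-1}|\leq x_j$ imply $x_{j+1}>2x_j$ and $y_j>0$.
\item[(iii)] If $n\geq5$ and all $x_j\geq0$, then all $x_j\leq\frac56\rho_*$, and all amplitudes are at most $\frac{10}{11}\rho_*$.
\end{enumerate}
\end{crl}
\begin{proof}
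If $x_j=0$, then $\beta$ starts at $cy_j$, so $|x_{j+1}-cy_j|\leq|x_{j+1}|/11$. Applying this to $\bar z_j$ as well proves (i).

In (ii) the right-hand sides of \eqref{eq: sum} and \eqref{eq: difference} are at most $\frac1{11}(x_j+\max(x_j,|x_{j+1}|))$. Since $\ell_1(s_j)\to-\infty$ as $x_j\to0$, \eqref{eq: sum} gives $x_{j+1}>2x_j$. Then \eqref{eq: difference} and $\ell_2(s_j)<0$ give $y_j>0$.

For (iii), note that $s_j\leq0.002$ by \eqref{eq: start}. So Lemma~\ref{lma: linear}(a) gives
\[
-2x_j\ell_1(s_j)-x_j\leq\max_{x>0}\Big(6cx\big(\log\tfrac2x-4.22\big)-x\Big)=12c\,e^{-5.22-1/(6c)}<\tfrac1{1200}=\tfrac14\rho_* .
\]
By \eqref{eq: sum} we get $x_{j+1}-x_j+x_{j-1}\leq\frac5{12}\rho_*$. The sum of two consecutive such inequalities is
\[x_{j-1}+x_{j+2}\leq\tfrac56\rho_* .\]
As $n\geq5$, every index in $\{0,\dots,n\}$ is at distance three from another one. This bounds all $x_j$, and Proposition~\ref{prop: estimate} bounds the amplitudes.
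\end{proof}

\section{Classifying Special Lagrangians with Two-dimensional Symmetry}
\label{sec: classification}
\subsection{Examples of Type $\rp$ and $S^1\times S^2$}
\begin{prop}
\label{prop: chords}
For every $n\geq5$ there is a chord which starts on the axis $A=0$ and consists of $n$ rotated admissible passes. If $n$ is odd, it gives a special Lagrangian diffeomorphic to $\rp$. If $n$ is divisible by four, it gives one diffeomorphic to $S^1\times S^2$.
\end{prop}
\begin{proof}
Let $z_j=F^j(0,\tau)$. Consider the set of $\tau>0$ for which the first $n$ passes are admissible and $x_1,\dots,x_n>0$. It is open and bounded. By Lemma~\ref{lma: continuity} and Corollary~\ref{crl: dynamics}(i),(ii), it contains all small $\tau$. Let $(0,\tau_n)$ be its first component.

On this interval all amplitudes are at most $\frac{10}{11}\rho_*$, by Corollary~\ref{crl: dynamics}(iii), and $r\leq0.085$. So the passes are still admissible at $\tau=\tau_n$. There we have $x_1,\dots,x_n\geq0$, and one of them vanishes. Let $x_j$ be the first that does. By Corollary~\ref{crl: dynamics}(i) we have $j\geq2$ and $y_j<0$. If $j<n$, the same statement gives $x_{j+1}<0$, a contradiction. Hence $j=n$.

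The rotated passes form a chord from the point $(u,v)=(0,\tau_n)$ of the axis $A=0$ to the image under $\varrho^{-n}$ of the point $(0,y_n)$ of that axis. For odd $n$ the end point is on the other axis. For $n$ divisible by four it is on the same axis, and it differs from the starting point because $y_n<0<\tau_n$. Now apply Proposition~\ref{prop: correspondence}.
\end{proof}

\subsection{Examples of Type $\T^3$}
\begin{prop}
\label{prop: tori}
For every $n\geq6$ there is a periodic trajectory which consists of at least $n$ distinct rotated admissible passes.
\end{prop}
\begin{proof}
For $\tau>0$ take the pass through the point with $u=v=-\tau$ and $P=Q$, where $s=\frac12$. If it is small, let it run from $z_0$ to $z_1$, and put $z_j=F^j(z_0)$. The pass is preserved by $\iota_2$, so $z_0=-\bar z_1$. At its midpoint $\beta=2\tau Y(\frac12)>0$. So whenever it is admissible, Proposition~\ref{prop: estimate} gives $x_1=-x_0>0$.

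Consider the set of $\tau$ for which the first $n$ passes are admissible and $x_j,y_j>0$ for $1\leq j\leq n$. It is open and bounded, and it contains all small $\tau$ by Corollary~\ref{crl: dynamics}(ii). Let $(0,\tau_n)$ be its first component. Corollary~\ref{crl: dynamics}(iii) applies to $z_1,\dots,z_n$, and $|x_0|=x_1$. So all $n$ amplitudes are at most $\frac{10}{11}\rho_*$, and the passes are still admissible at $\tau=\tau_n$.

At $\tau_n$ we have $x_j,y_j\geq0$ for $1\leq j\leq n$. None of these $x_j$ vanishes, since the first one to do so would have $j\geq2$ and $y_j<0$. So some $y_j$ vanishes, and we take the first. Suppose that $j<n$. Then $z_j=\bar z_j$ implies $z_{j+1}=\bar z_{j-1}$. This gives $y_{j+1}<0$ if $j\geq2$, and $x_2=x_0<0$ if $j=1$. Both are impossible, so $j=n$.

By Lemma~\ref{lma: continuity} the orbit extends to all integers through $z_{n+j}=\bar z_{n-j}$ and $z_{1-j}=-\bar z_j$. Hence $z_{j+2n-1}=-z_j$, and $x_j>0$ for $1\leq j\leq2n-1$. No $x_j$ vanishes and $\varrho^4=1$, so we obtain a periodic trajectory. If it closes after $k$ passes, then $k$ is even and $z_{j+k}=\pm z_j$. So the sequence $x_j$ has period $2k$, and its sign pattern forces $k\geq n$.
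\end{proof}

\subsection{An Inhomogeneous Sphere}
By \eqref{eq: linearisation}, the trajectory leaving the point $(u,v)=(A,B)$ of a side has initial slope
\begin{equation}
\label{eq: slope}
\frac QP=\frac{3B-1}{\sqrt{2A/B}+3A}.
\end{equation}
As $A$ runs from $A_*$ to $\frac23$, this decreases strictly from $1$ to $0$. For $A_0\in[A_*,\frac23)$ let $\gamma(A_0)$ be the pass leaving $(A_0,1-A_0)$. We first show that it stays away from the fixed points.

\begin{lma}
\label{lma: no vertex}
The function $A$ does not tend to $1$ along $\gamma(A_0)$.
\end{lma}
\begin{proof}
Put $R=PQ=\dot A$ and
\[N=P\dot Q-Q\dot P=3D^2-BP^2-AQ^2,\qquad \Psi=3R+uv-4(AB)^{3/2}.\]
From \eqref{eq: flow} and \eqref{eq: transversal} we compute
\begin{gather*}
\dot N=R(P^2-Q^2),\qquad \dot\Psi=3(1-2A)\big(\sqrt A\,Q-\sqrt B\,P\big)^2,\\
\tfrac{\dd}{\dd t}(N-2R^2)=-(1-2A)R\big((6B+1)P^2+(6A+1)Q^2\big).
\end{gather*}
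Suppose that $A\to1$. Then $\Psi\to0$, so $\Psi\geq0$ wherever $A\geq\frac12$. At the starting point $\Psi=AB(1-4\sqrt{AB})<0$, hence $A_0<\frac12$.

At the point with $A=\frac12$ put $E=uv+R$. There
\[N=\tfrac1{16}-E^2-4ER,\qquad \Psi=2R+E-\tfrac12\geq0 .\]
By Cauchy--Schwarz, both $E=R+uv$ and $2R-E=R-uv$ are at most $AB=\frac14$. It follows that $\frac18\leq E\leq\frac14$ and $N\leq\frac1{16}-E+E^2\leq-\frac3{64}$.

On the other hand, $N$ and $R$ vanish at the start, so $N\leq2R^2$ for $A\leq\frac12$. Thus $\frac{\dd}{\dd A}\log(Q/P)=N/R^2\leq2$, and $\log(Q/P)\leq2(A-A_0)$ by \eqref{eq: slope}. Using $R\leq\frac14$ we get
\[\frac{\dd N}{\dd A}=-2R\sinh\log\frac QP\geq-\tfrac12\sinh2(A-A_0).\]
At $A=\frac12$ this gives $N\geq-\frac14(\cosh\frac1{\sqrt3}-1)>-0.043>-\frac3{64}$, a contradiction.
\end{proof}

\begin{prop}
\label{prop: sphere}
For some $A_0\in(A_*,\frac23)$ the pass $\gamma(A_0)$ is part of a chord which gives a special Lagrangian diffeomorphic to $S^3$.
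\end{prop}
\begin{proof}
The pass $\gamma(A_0)$ avoids the invariant set $u=v=0$. The angle $\phi=\arg(u+iv)$ is non-decreasing along it, since $u\dot v-v\dot u=3D^2$. Let $I_-$ be the set of $A_0\in[A_*,\frac23)$ for which $v<0$ somewhere on the pass. It is relatively open, and it contains $A_*$ by Example~\ref{ex: explicit}. For $A_0\notin I_-$ there are three cases.

\emph{The pass is infinite in forward time.} Then $A$ and $\phi$ converge, and $\lim A<1$ by Lemma~\ref{lma: no vertex}. On the limit set $PQ=\dot A=0$. For fixed $A\in(0,1)$ the set $\{PQ=0\}$ projects bijectively to the boundary of the rectangle $|u|\leq A$, $|v|\leq B$. So the limit set is a single point, which is a zero of $X$ and lies on a side with $v>0$. It is not on the side $u,v>0$, because there $\phi$ decreases strictly with $A$. So the pass is a chord to the side $u<0<v$.

\emph{The pass ends in finite time with $v=0$.} As $B\neq0$, we have $Q\neq0$ and $P=0$ at the end point, which is therefore fixed by $\iota_1$. The pass and its mirror image form a chord to the side $v<0<u$.

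\emph{The pass ends in finite time with $v>0$.} Then $v>0$ along the whole pass, and it meets $\{PQ=0\}$ transversally. So the set $I_+$ of these $A_0$ is relatively open.

In the first two cases the ends of the chord have stabilisers $\epsilon_+$ and $\epsilon_-$, and we are done by Proposition~\ref{prop: correspondence}. Suppose that neither occurs, so that $[A_*,\frac23)$ is the disjoint union of $I_-$ and $I_+$. For $A_0$ close to $\frac23$ the trajectory follows the Berger chord to a neighbourhood of $(-\frac23,\frac13)$. By Proposition~\ref{prop: saddle} it then either converges to the side, or follows the trajectory leaving $(-\frac23,\frac13)$. The latter is the image under $\varrho$ of the trajectory leaving $(\frac13,\frac23)$, so it starts with $PQ<0$ by \eqref{eq: slope}. Hence $v$ stays close to $\frac13$ on the whole pass, and $A_0\in I_+$. This contradicts the connectedness of the interval.
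\end{proof}

We can now collect the results.

\begin{thm}
\label{thm: main}
Let $L$ be a compact connected embedded special Lagrangian in $\cp$ with $\dim G_L\geq2$. Then either $L$ is one of the five homogeneous examples of Proposition~\ref{prop: aslan}, or $G_L$ is a maximal torus and $L$ has one of the four diffeomorphism types below. The last column counts the examples whose symmetry group is exactly a maximal torus, up to isometry.
\begin{center}
\begin{tabular}{c c c}
Type & Image in $\mathcal O$ & Number of examples\\
\hline
$\T^3$ & periodic trajectory & infinite, unbounded volume\\
$\rp$ & chord joining the two axes & infinite, unbounded volume\\
$S^1\times S^2$ & chord with equal stabilisers & infinite, unbounded volume\\
$S^3$ & any other chord & at least one
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
The group $\Sp(2)$ has rank two. If $\dim G_L\geq3$, then $G_L$ is non-abelian, so it has a three-dimensional subgroup and Proposition~\ref{prop: aslan} applies. If $\dim G_L=2$, then $G_L$ is conjugate to $T$ and Proposition~\ref{prop: correspondence} applies.

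Examples are provided by Propositions~\ref{prop: chords}, \ref{prop: tori} and \ref{prop: sphere}. We use Lemma~\ref{lma: inhomogeneous} to check that they have $G_L=T$. The function $A$ is not constant on any pass. On a small pass $P-Q$ changes sign, and on its image under $\varrho^{\pm1}$ so does $P+Q$. This settles the three families. For the sphere, $P\pm Q$ vanish at the starting point. They do not vanish identically, since the slope \eqref{eq: slope} lies in $(0,1)$.

Finally, every small pass crosses the region $\frac14\leq s\leq\frac34$, $r\leq\frac1{10}$, which is a compact set of free orbits. So each pass contributes at least a fixed positive amount to the volume of $L$. The volumes in each family therefore tend to infinity with $n$.
\end{proof}

\begin{rmk}
None of the new examples is a circle bundle over a superminimal surface as in \cite{Kon,Sto}. Those are Lagrangian for the Fubini--Study form, and in the $T$-invariant case this forces the moment maps $u$ and $v$ to be constant.
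\end{rmk}

\begin{rmk}
\label{rmk: open}
It is natural to expect that the last row of the table is infinite as well, but we have not been able to prove this. A chord giving a sphere must end on a side, where $r=1$. So it lies outside the range of the estimates in Section~\ref{sec: return}.
\end{rmk}

\begin{thebibliography}{DLMF}
\bibitem[Asl]{Asl} B. Aslan, \emph{Special Lagrangians in nearly K\"ahler $\mathbb{CP}^3$}, arXiv:2208.00421.
\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 15.
\bibitem[HPS]{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[Hsi]{Hsi} W.-Y. Hsiang, \emph{Minimal cones and the spherical Bernstein problem, I}, Ann. of Math. 118 (1983), 61--73.
\bibitem[HL]{HL} W.-Y. Hsiang and H. B. Lawson, \emph{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. 5 (1971), 1--38.
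\bibitem[Kaw]{Kaw} K. Kawai, \emph{Cohomogeneity one coassociative submanifolds in the bundle of anti-self-dual 2-forms over the 4-sphere}, arXiv:1305.2786.
\bibitem[Kon]{Kon} M. Konstantinov, \emph{Higher rank local systems in Lagrangian Floer theory}, preprint, 2017.
\bibitem[LV]{LV} M. Liefsoens and J. Van der Veken, \emph{Curvature and Lagrangian submanifolds of the homogeneous nearly K\"ahler $\mathbb{C}P^3$}, arXiv:2601.18504.
\bibitem[Lot]{Lot} J. D. Lotay, \emph{Calibrated submanifolds of $\R^7$ and $\R^8$ with symmetries}, arXiv:math/0601764.
\bibitem[RS]{RS} G. Russo and A. Swann, \emph{Nearly K\"ahler six-manifolds with two-torus symmetry}, arXiv:1809.05304.
\bibitem[Sho]{Sho} A. N. Shoshitaishvili, \emph{Bifurcations of topological type of a vector field near a singular point}, Trudy Sem. Petrovsk. 1 (1975), 279--309.
\bibitem[Sto]{Sto} R. Storm, \emph{A note on Lagrangian submanifolds of twistor spaces and their relation to superminimal surfaces}, arXiv:1910.09033.
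\end{thebibliography}
\end{document}
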